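\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\strip}{\overline{\mathcal S_\pi}}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Resolvents and the Lie wedge of the\\ endomorphism semigroup of a standard subspace}
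\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a unitary representation of a finite dimensional Lie group $G$
with discrete kernel, and let $V$ be a standard subspace whose modular group is
generated by an element $h \in \g$ and whose modular conjugation implements an
involution of $G$. Neeb's Structure Theorem computes the Lie wedge of
\[ S_V = \{ g \in G \colon U(g)V \subseteq V\} \]
and shows that it spans a $3$-graded Lie algebra. We give a short,
self-contained proof of this theorem.

The main step is to continue the resolvent of a generator $x$ analytically
along the modular group. The result is a contractive left inverse of
$\1 - \dd U(e^{z \ad h}x)$ on smooth vectors, and all restrictions on $x$
follow from this. The proof needs no Olshanski semigroups, no analytic vectors
and no comparison of germs. It also applies to smooth representations of
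Banach--Lie groups.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

A closed real subspace $V$ of a complex Hilbert space $\cH$ is \emph{standard}
if $V \cap iV = \{0\}$ and $V + iV$ is dense. It determines an injective
positive selfadjoint operator $\Delta$ and an antiunitary involution $J$, its
\emph{modular objects}, through
\begin{equation}\label{eq:tomita}
\cD(\Delta^{1/2}) = V + iV, \qquad
J\Delta^{1/2}(v + iw) = v - iw \quad \text{for} \quad v,w \in V
\end{equation}
(see \cite{Lo08}). In Quantum Field Theory, such subspaces are attached to
algebras of local observables, and inclusions of algebras produce inclusions of
subspaces. The work of Borchers and Wiesbrock (\cite{Bo92, Wi93}) ties
inclusions of this kind to the positivity of certain infinitesimal generators.
The theorem considered here describes this link for an arbitrary Lie group of
symmetries.

Let $G$ be a finite dimensional Lie group, $\tau_G$ an involutive automorphism
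of $G$, and $\tau$ the induced automorphism of $\g$. We write
$\g = \fh \oplus \fq$ with $\tau = 1$ on $\fh$ and $\tau = -1$ on $\fq$.
We fix a continuous unitary representation $(U,\cH)$ of $G$, an element
$h \in \fh$, and a standard subspace $V \subseteq \cH$ such that
\begin{equation}\label{eq:setting}
\Delta^{-it/2\pi} = U(\exp th) \quad \text{and} \quad
JU(g)J = U(\tau_G(g)) \quad \text{for} \quad t \in \R,\ g \in G.
\end{equation}
Thus $V$ is the subspace that the Brunetti--Guido--Longo construction
(\cite{BGL02}) associates to $h$ and an antiunitary representation of
$G \rtimes \{\mathrm{id}_G,\tau_G\}$. We do not assume that $G$ is connected or
simply connected. Our object is the \emph{Lie wedge}
\[ \bL(S_V) = \{ x \in \g \colon \exp(tx) \in S_V \text{ for all } t \geq 0\} \]
of the closed semigroup $S_V = \{g \in G \colon U(g)V \subseteq V\}$.
If $\ker(U)$ is discrete, Neeb's Structure Theorem (\cite[Thm.~4.4]{Ne21},
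Theorem~\ref{thm:main} below) states that
\[ \bL(S_V) = C_- \oplus \fh_0(h) \oplus C_+ \quad \text{with} \quad
C_\pm = (\pm C_U) \cap \fq_{\pm 1}(h), \]
and that this cone spans a $3$-graded Lie subalgebra. Here
$C_U = \{x \in \g \colon -i\partial U(x) \geq 0\}$ is the positive cone of $U$,
and subscripts denote eigenspaces of $\ad h$.

The proof in \cite{Ne21} constructs the Olshanski semigroup $G\exp(iC_U)$,
extends $U$ holomorphically to it, and uses this extension to produce a
subsemigroup of $S_V$ (the Inclusion Theorem). It then shows, with equianalytic
vectors and the Baker--Campbell--Hausdorff series, that the two semigroups
agree near the identity (the Germ Theorem). We know of no other proof of the
general statement. Later work determines the whole semigroup $S_V$ when
$\ad h$ is assumed to define a $3$-grading (\cite{Ne22}), and derives such a
grading from an additional cyclicity hypothesis (\cite{MN24}). See \cite{Ne25}
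for a survey.

Our proof avoids both auxiliary theorems, and we do not reprove them.
For $x \in \bL(S_V)$, the resolvent $R = (\1 - \partial U(x))^{-1}$ is a
contraction preserving $V$. Its orbit under the modular group therefore
continues to a family of contractions $R_z$, $0 \leq \Im z \leq \pi$.
The new observation is that
\[ R_z\big(\xi - \dd U(e^{z\ad h}x)\xi\big) = \xi \]
for every smooth vector $\xi$. This is obvious for real $z$, and it continues
analytically because $\dd U(y)\xi$ is \emph{linear} in $y$. In contrast,
continuing $U(\exp y)\xi$ in $y$ requires analytic vectors and a complexified
group. Evaluating the identity at $z = \pi i$ gives $e^{\pi i\ad h}x = \tau(x)$,
and taking norms gives $\Im(e^{z\ad h}x) \in C_U$. From there on, the
determination of $x$ is linear algebra.

The other ingredients are known, and we include their proofs so that the
argument is complete. Lemma~\ref{lem:strip} is a weak form of a theorem of Araki
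and Zsid\'o (\cite{AZ05}; see also \cite[Thm.~3.18]{Lo08},
\cite[Lemma~2.1]{LW11}), which we prove by the three lines argument of
\cite[App.~A]{Ne21}. The resolvent $R$ and its continuation already occur in
\cite[\S 2.3]{Ne21}, but are not related there to $e^{z\ad h}x$. The norm
estimate is the usual test for dissipativity (\cite[\S II.3]{EN00}).
In the proof of Theorem~\ref{thm:main}, Step~1 follows \cite[\S 3.1]{Ne21},
Step~2 is the familiar converse of Borchers' Theorem (cf.\ \cite{Lo08},
\cite[\S 5]{Lo26}), and Step~3 follows \cite[\S 4.1]{Ne21}, with a direct proof
of the fact quoted there from \cite[Ex.~VII.3.21]{Ne00}.

Section~\ref{sec:2} treats bounded operators preserving $V$.
Section~\ref{sec:3} contains the resolvent identity and the proof of the
Structure Theorem. In Section~\ref{sec:4} we pass to Banach--Lie groups.

\subsection*{Notation}

\begin{itemize}
\item Scalar products are linear in the second argument. A cone $C$ is
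\emph{pointed} if $C \cap -C = \{0\}$.
\item For a subspace $F \subseteq \g$, we put
$F_\lambda(h) := F \cap \ker(\ad h - \lambda\1)$. For $a,b \in \g$, we put
$\Im(a + ib) := b$.
\item We write $\strip := \{z \in \C \colon 0 \leq \Im z \leq \pi\}$, and
$\cO(\strip)$ for the continuous functions on $\strip$ that are holomorphic in
the interior. Such a function is determined by its values on $\R$ (Schwarz
reflection). If it is bounded, its modulus has the same supremum on $\strip$ as
on the boundary (Three Lines Theorem).
\item $\partial U(x)$ is the skew-adjoint generator of $t \mapsto U(\exp tx)$.
The space $\cH^\infty$ of smooth vectors is dense and $U(G)$-invariant, hence a
core for each $\partial U(x)$. The restriction
$\dd U(x) := \partial U(x)|_{\cH^\infty}$ is linear in $x$, and we extend it
complex linearly to $\g_\C$. In particular,
\[ C_U = \{x \in \g \colon \la \xi, i\,\dd U(x)\xi\ra \leq 0
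\text{ for all } \xi \in \cH^\infty\} \]
is a closed convex $\Ad(G)$-invariant cone.
\end{itemize}

\section{Operators preserving a standard subspace}
\label{sec:2}

The only fact we need from modular theory is the following criterion.
We abbreviate $W_z := \Delta^{-iz/2\pi}$ for $z \in \C$, so that
$W_{\pi i} = \Delta^{1/2}$.

\begin{lem}[Araki--Zsid\'o criterion]\label{lem:strip}
For $A \in B(\cH)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $AV \subseteq V$.
\item[\rm(ii)] There are operators $A_z \in B(\cH)$, $z \in \strip$, such that
all functions $z \mapsto \la \xi, A_z\eta\ra$, $\xi,\eta \in \cH$, lie in
$\cO(\strip)$, and
\[ A_t = W_t A W_{-t} \quad \text{for} \quad t \in \R, \qquad A_{\pi i} = JAJ. \]
\end{itemize}
In this case $\|A_z\| \leq \|A\|$ for all $z \in \strip$.
\end{lem}

\begin{proof}
Let $\cD$ be the union of the spectral subspaces of $\Delta$ for compact subsets
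of $(0,\infty)$. It is a core for $\Delta^{1/2}$, and each $W_z$ maps it onto
itself. For $\xi,\eta \in \cD$, the function
\[ f_{\xi,\eta}(z) := \la W_{-\overline z}\,\xi, A W_{-z}\eta\ra \]
is entire, bounded on $\strip$, and equal to $\la \xi, W_tAW_{-t}\eta\ra$ for
$z = t \in \R$.

By \eqref{eq:tomita}, (i) is equivalent to the operator inclusion
$JAJ\Delta^{1/2} \subseteq \Delta^{1/2}A$. Since $\Delta^{1/2}$ is selfadjoint,
this means that
$\la \Delta^{1/2}\xi, A\zeta\ra = \la \xi, JAJ\Delta^{1/2}\zeta\ra$ for all
$\xi,\zeta \in \cD(\Delta^{1/2})$, and it suffices to test this on the core
$\cD$. Substituting $\zeta = \Delta^{-1/2}\eta$, we see that (i) is equivalent
to
\begin{equation}\label{eq:boundary}
f_{\xi,\eta}(\pi i) = \la \xi, JAJ\eta\ra \quad \text{for all} \quad
\xi,\eta \in \cD.
\end{equation}

\noindent (ii) $\Rightarrow$ (i): For $\xi,\eta \in \cD$, the functions
$f_{\xi,\eta}(z)$ and $\la \xi, A_z\eta\ra$ agree on $\R$, hence at $\pi i$.
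This is \eqref{eq:boundary}.

\noindent (i) $\Rightarrow$ (ii): For $t \in \R$ we have
$f_{\xi,\eta}(t + \pi i) = f_{W_{-t}\xi, W_{-t}\eta}(\pi i)$. So
\eqref{eq:boundary} shows that $|f_{\xi,\eta}| \leq \|A\|\,\|\xi\|\,\|\eta\|$
on both boundary lines, and therefore on $\strip$. Hence
$f_{\xi,\eta}(z) = \la \xi, A_z\eta\ra$ for operators with
$\|A_z\| \leq \|A\|$, and these have the required values on $\R$ and at $\pi i$.
As $\cD$ is dense, every matrix coefficient of $A_z$ is a uniform limit of
functions $f_{\xi,\eta}$, so it lies in $\cO(\strip)$.
\end{proof}

\section{The Lie wedge of $S_V$}
\label{sec:3}

We now work in the setting \eqref{eq:setting} and assume that $\ker(U)$ is
discrete. We first apply Lemma~\ref{lem:strip} to resolvents and then deduce
the Structure Theorem.

\begin{rem}\label{rem:kernel}
Suppose that $y \in \g$ satisfies $\la \xi, \dd U(y)\xi\ra = 0$ for all
$\xi \in \cH^\infty$. Then $\partial U(y) = 0$ by polarization, so
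$\exp(\R y) \subseteq \ker(U)$ and thus $y = 0$. It follows that $C_U$ is
pointed. Since $\la \xi, \dd U(y)\xi\ra \in i\R$ for all $y \in \g$, it also
follows that $\dd U$ is injective on $\g_\C$.
\end{rem}

\subsection{The resolvent identity}

\begin{prop}\label{prop:key}
For $x \in \bL(S_V)$, the entire function $x(z) := e^{z\ad h}x \in \g_\C$
satisfies
\begin{itemize}
\item[\rm(i)] $x(\pi i) = \tau(x)$,
\item[\rm(ii)] $\Im x(z) \in C_U$ for all $z \in \strip$.
\end{itemize}
\end{prop}

\begin{proof}
The resolvent
\[ R := (\1 - \partial U(x))^{-1} = \int_0^\infty e^{-s}\,U(\exp sx)\,ds \]
is a contraction. It preserves the closed real subspace $V$ because the
integrand does. Let $(R_z)_{z \in \strip}$ be the contractions provided by
Lemma~\ref{lem:strip}. Conjugating the integral and using \eqref{eq:setting},
we find
\[ R_t = (\1 - \partial U(x(t)))^{-1} \quad \text{for} \quad t \in \R,
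\qquad R_{\pi i} = (\1 - \partial U(\tau(x)))^{-1}. \]
We claim that
\begin{equation}\label{eq:key}
R_z\big(\xi - \dd U(x(z))\xi\big) = \xi \quad \text{for} \quad
\xi \in \cH^\infty,\ z \in \strip.
\end{equation}
Write $x(z) = \sum_j c_j(z)e_j$ with a basis $(e_j)$ of $\g$ and entire
functions $c_j$. The scalar product of $\eta \in \cH$ with the left hand side of
\eqref{eq:key} is
\[ \la \eta, R_z\xi\ra - \sum_j c_j(z)\,\la \eta, R_z\,\dd U(e_j)\xi\ra. \]
This function lies in $\cO(\strip)$ and equals $\la \eta,\xi\ra$ on $\R$, so it
is constant. This proves \eqref{eq:key}.

\noindent (i) Take $z = \pi i$ in \eqref{eq:key} and apply
$\1 - \partial U(\tau(x))$. We obtain $\dd U(x(\pi i))\xi = \dd U(\tau(x))\xi$
for all $\xi \in \cH^\infty$, and Remark~\ref{rem:kernel} gives (i).

\noindent (ii) For $\varepsilon > 0$ we also have $\varepsilon x \in \bL(S_V)$.
Taking norms in \eqref{eq:key} for this element yields
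\[ \|\xi\| \leq \|\xi - \varepsilon\,\dd U(x(z))\xi\|. \]
Squaring, subtracting $\|\xi\|^2$, dividing by $\varepsilon$ and letting
$\varepsilon \to 0$, we get
\[ 0 \geq \Re\la \xi, \dd U(x(z))\xi\ra = \la \xi, i\,\dd U(\Im x(z))\xi\ra
\quad \text{for all} \quad \xi \in \cH^\infty. \]
This says that $\Im x(z) \in C_U$.
\end{proof}

\subsection{The Structure Theorem}

\begin{thm}[Structure Theorem; \cite{Ne21}]\label{thm:main}
In the setting \eqref{eq:setting}, suppose that $\ker(U)$ is discrete. Then
\begin{equation}\label{eq:main}
\bL(S_V) = C_- \oplus \fh_0(h) \oplus C_+ \quad \text{with} \quad
C_\pm = (\pm C_U) \cap \fq_{\pm 1}(h).
\end{equation}
The cones $C_\pm$ are pointed, their linear spans $\fq_\pm := C_\pm - C_\pm$ are
abelian, and the span
\[ \g_{\rm red} = \fq_- \oplus \fh_0(h) \oplus \fq_+ \]
of $\bL(S_V)$ is a Lie subalgebra of $\g$, which is $3$-graded by $\ad h$.
\end{thm}

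\begin{proof}
\textbf{Step 1: The inclusion $\subseteq$.}
Let $x \in \bL(S_V)$. Since $\tau$ commutes with $\ad h$,
Proposition~\ref{prop:key}(i) gives $e^{2\pi i\ad h}x = \tau^2(x) = x$.
By the Jordan normal form, the fixed space of $e^{2\pi i\ad h}$ in $\g_\C$ is
the sum of the eigenspaces of $\ad h$ with integral eigenvalues. So $x$ is a
finite sum
\[ x = \sum_{n \in \Z} x_n \quad \text{with} \quad x_n \in \g_n(h). \]
Comparing components in Proposition~\ref{prop:key}(i) shows that
$\tau(x_n) = (-1)^n x_n$, and Proposition~\ref{prop:key}(ii) becomes
\begin{equation}\label{eq:sine}
\sum_n e^{ns}\sin(n\theta)\,x_n \in C_U \quad \text{for} \quad
s \in \R,\ 0 \leq \theta \leq \pi.
\end{equation}
Suppose that $x_n \neq 0$ for some $n > 0$, and let $N$ be the largest such
index. Multiplying \eqref{eq:sine} by $e^{-Ns}$ and letting $s \to \infty$, we
get $\sin(N\theta)x_N \in C_U$ for all $\theta \in [0,\pi]$. If $N \geq 2$, then
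$\sin(N\theta)$ takes both signs, which is impossible because $C_U$ is pointed.
Hence $N = 1$ and $x_1 \in C_U$. In the same way, the limit $s \to -\infty$
shows that $x_n = 0$ for $n < -1$ and that $-x_{-1} \in C_U$. Therefore
$x = x_{-1} + x_0 + x_1$ with $x_0 \in \fh_0(h)$ and $x_{\pm 1} \in C_\pm$.

\medskip
\noindent\textbf{Step 2: The inclusion $\supseteq$.}
Since $S_V$ is a closed subsemigroup, the product formula
$\exp(x + y) = \lim_{n \to \infty}(\exp(x/n)\exp(y/n))^n$ shows that
$\bL(S_V)$ is closed under addition. The three summands in \eqref{eq:main} are
cones, so it suffices to verify Lemma~\ref{lem:strip}(ii) for $A := U(\exp x)$,
where $x$ lies in one of them.

If $x \in \fh_0(h)$, then $A$ commutes with $J$ and with all $W_t$, $t \in \R$,
and we take $A_z := A$.

If $x \in C_\pm$, then $P := -i\partial U(x)$ satisfies $\pm P \geq 0$. Hence
$\Im(e^{\pm z}p) \geq 0$ for $z \in \strip$ and $p$ in the spectrum of $P$, so
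the spectral calculus defines contractions $A_z := \exp(ie^{\pm z}P)$. Their
matrix coefficients are integrals of the uniformly bounded functions
$\exp(ie^{\pm z}p)$ against complex measures in $p$, and thus lie in
$\cO(\strip)$. Finally, $[h,x] = \pm x$ and $\tau(x) = -x$ give
\[ A_t = U(\exp(e^{\pm t}x)) = W_tAW_{-t} \quad \text{for} \quad t \in \R,
\qquad A_{\pi i} = U(\exp(-x)) = JAJ. \]

\medskip
\noindent\textbf{Step 3: The span is a subalgebra.}
The space $\fh_0(h)$ is a subalgebra containing $[\fq_+,\fq_-]$. For
$y \in \fh_0(h)$, the automorphisms $e^{t\ad y}$ preserve $C_U$ and commute with
$\tau$ and $\ad h$. So they preserve $C_\pm$, and differentiation gives
$[y,\fq_\pm] \subseteq \fq_\pm$.

It remains to show that the Lie algebra $\fn$ generated by
$\pm C_\pm \subseteq C_U$ is abelian, for either fixed sign. It is nilpotent
because it lies in $\sum_{k \geq 1}\g_{\pm k}(h)$. If it were not abelian, there
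would be a non-central $y \in \fn$ such that $[y,\fn]$ is central in $\fn$. For
each generator $x \in \pm C_\pm$, we would then have
\[ x + t[y,x] = e^{t\ad y}x \in C_U \quad \text{for all} \quad t \in \R. \]
Dividing by $|t|$ and letting $t \to \infty$ and $t \to -\infty$ gives
$[y,x] \in C_U \cap -C_U = \{0\}$. So $y$ would be central in $\fn$, a
contradiction.

Thus $\g_{\rm red}$ is a subalgebra, and $\ad h$ acts on its three summands by
$-1$, $0$ and $1$. The cones $C_\pm$ are pointed because $C_U$ is.
\end{proof}

\section{Perspectives}
\label{sec:4}

An extension of the Structure Theorem to Banach--Lie groups is proposed in
\cite[\S 5]{Ne21}. When the modular group is generated by an element of $\g$,
our argument provides one.

\begin{prop}\label{prop:banach}
Theorem~\ref{thm:main} holds for Banach--Lie groups $G$, provided that
$\cH^\infty$ is dense and all linear spans are replaced by their closures.
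\end{prop}

\begin{proof}
The facts on $\dd U$ listed under Notation and the product formula for $\exp$
remain valid. Finite dimensionality was used in three further places.

\noindent (a) In the proof of \eqref{eq:key} we used a basis. Instead, note that
$y \mapsto \dd U(y)\xi$ is continuous, being the differential of the orbit map
of $\xi$ at the identity. Hence
\[ \dd U(x(z))\xi = \sum_{k \geq 0}\frac{z^k}{k!}\,\dd U((\ad h)^k x)\xi \]
converges locally uniformly in $z$. Since $\|R_z\| \leq 1$, the scalar function
in that proof again lies in $\cO(\strip)$.

\noindent (b) In Step~1 we used the Jordan normal form. Instead, let $x_n$ be the
Fourier coefficients of the $2\pi$-periodic function
$\theta \mapsto x(i\theta)$. Integration by parts gives $[h,x_n] = nx_n$, so
$x_n = 0$ for $|n| > \|\ad h\|$, and $x = \sum_n x_n$. Complex conjugation fixes
$x$ and preserves each of these eigenspaces, so $x_n \in \g$.

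\noindent (c) In Step~3, the algebra $\fn$ is still nilpotent because
$\g_k(h) = \{0\}$ for $|k| > \|\ad h\|$. Differentiation now gives
$[\fh_0(h),\overline{\fq_\pm}] \subseteq \overline{\fq_\pm}$, and the other
bracket relations pass to the closures by continuity.
\end{proof}

In this proof it matters that $\ad h$ is bounded. The semigroups of symmetric
inner functions studied in \cite{LW11} fall outside this setting.

\end{document}
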